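\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\W{\mathbb W}\def\E{\mathbb E}\def\PP{\mathscr P}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Ent{{\rm Ent}}\def\Var{{\rm Var}}
\def\Div{{\rm div}}\def\nn{\nabla}\def\pp{\partial}\def\vv{\varepsilon}
\def\al{\alpha}\def\kk{\kappa}\def\rr{\rho}\def\ff{\frac}
\def\<{\langle}\def\>{\rangle}\def\A{\mathscr A}\def\B{\mathscr B}
\allowdisplaybreaks

\title{\bf Log-Harnack Inequality for McKean--Vlasov SDEs with Critical Riesz Interaction: Well-Posedness and a Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The McKean--Vlasov SDE on $\R^d$, $d\ge2$, with the scaling critical repulsive kernel $\kk x/|x|^2$ is shown to be weakly well-posed for every $\kk\ge0$ and every initial distribution. The threshold H\"older exponent of the solution map is identified. In the plane, where the kernel is Coulomb's, the log-Harnack inequality holds for every $\kk$, with a constant independent of time and of the initial distributions. In each dimension $d\ge3$ there is a phase transition: the inequality holds below a finite positive critical coupling and fails above it.
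\end{abstract}

\section{Introduction}

Write $\PP$ for the probability measures on $\R^d$, $d\ge2$, and $\PP_2$ for those with finite second moment. Given a $d$-dimensional Brownian motion $W_t$ and a coupling constant $\kk\ge0$, consider
\begin{equation}\label{E}
\d X_t=(K*\mathscr L_{X_t})(X_t)\,\d t+\sqrt2\,\d W_t,\qquad K(x):=\ff{\kk x}{|x|^2},
\end{equation}
where $\mathscr L_{X_t}$ is the law of $X_t$. Thus $K=-\kk\nn g$ for $g:=-\log|\cdot|$. This is the mean field equation of the log gas. For $d=2$ it describes Brownian charges with Coulomb repulsion. Let $P_t^*\mu$ be the law of $X_t$ when $X_0$ has law $\mu$. Our question is whether
\begin{equation}\label{EC}
\Ent(P_t^*\mu|P_t^*\nu)\le \ff ct\,\W_2(\mu,\nu)^2,\qquad t>0,\ \mu,\nu\in\PP_2,
\end{equation}
holds for some constant $c$. Here $\Ent$ is the relative entropy and $\W_2$ the quadratic Wasserstein distance. This entropy-cost inequality is the dual form of the log-Harnack inequality of \cite{W10},
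$$(P_t^*\mu)(\log f)\le\log (P_t^*\nu)(f)+\ff ct\,\W_2(\mu,\nu)^2,\qquad f>0\text{ bounded}.$$

For McKean--Vlasov SDEs on a bounded time interval, \eqref{EC} was proved by Wang \cite{W18} when the drift is $\W_2$-Lipschitz in the distribution. Huang and Wang \cite{HW} admitted kernels whose modulus of continuity is the square root of a Dini function. Huang, Ren and Wang \cite{HRW} then reached unbounded kernels, $|K(x)|\le c|x|^{-\beta}$ with $\beta<1$. For $\beta\ge1$ they require initial densities with extra integrability, and their constants depend on these densities. See also \cite{CJM} for well-posedness with distributional kernels. In these works the interaction is a small perturbation of the noise at short times.

That is no longer so at $\beta=1$. Equation \eqref{E} is invariant under Brownian scaling, so an atom of $\mu$ acts with the same strength at every scale. In the plane, uniqueness for measure data is known for two neighbouring critical equations: Navier--Stokes, by Gallagher and Gallay \cite{GG}, and Keller--Segel with subcritical atoms, by Bedrossian and Masmoudi \cite{BM}. Those proofs treat the large atoms of a given measure one at a time. Their stability estimates are local and use the total variation distance of the data. For the large time behaviour of repulsive equations see \cite{BD,Li,KS}.

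We prove the following for \eqref{E}, with no smallness assumption.
\begin{itemize}
\item Every $\mu\in\PP$ starts a unique weak solution with bounded density at positive times. The map $P_t^*$ is H\"older continuous, and its threshold exponent is given by a spectral quantity $\al_\kk>0$ (Theorem \ref{T1}).
\item Inequality \eqref{EC} holds if $\al_\kk>1$ and fails if $\al_\kk<1$. In the first case $P_t^*$ is also $\W_2$-Lipschitz, uniformly in $t$ (Theorem \ref{T2}).
\item For $d=2$, \eqref{EC} holds for all $\kk$. For $d\ge3$ there is $\kk_c\in(0,\ff{2d(d+2)}{d-2}]$ such that it holds for $\kk<\kk_c$ and fails for $\kk>\kk_c$. Moreover, in these dimensions $\al_\kk\to0$ as $\kk\to\infty$ (Theorem \ref{T3}).
\end{itemize}
So in dimension $d\ge3$ strong repulsion destroys the log-Harnack inequality, although the SDE stays well-posed. We do not decide the case $\kk=\kk_c$. Nor do we treat attractive kernels or $\beta>1$, which includes the Coulomb kernel for $d\ge3$. Our constants come from a compactness argument and are not explicit.

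Section 2 proves well-posedness. Its key step (Proposition \ref{SCH}) is the estimate
$$\|\nn^2U_{s,t}f\|_\infty\le c\,(t/s)^{1-\ff\al2}\|\nn^2f\|_\infty,\qquad 0<s\le t,\quad \al<\al_\kk,$$
for the dual $U_{s,t}$ of the linearized equation, with $c$ independent of the solution. It rests on the fact that, outside a bounded number of scales, a probability measure looks like a multiple of a Dirac mass around every point at once. Section 3 localizes this estimate to obtain \eqref{EC}, and Section 4 estimates $\al_\kk$.

Several ideas are borrowed. The blow-up proof of a Schauder estimate follows Simon \cite{Si}, and counting exceptional scales is as in quantitative differentiation \cite{CN}. Rigidity from a Dirac mass through a free energy comes from Gallay and Wayne \cite{GW}. The symmetry of the linearized operator was used in the plane in \cite{CD,Li}, where spectral gaps are also studied. Our planar bound uses H\"ormander's $\bar\pp$ identity \cite{Ho}, which we recall being applied by Chafa\"{\i} to the Poincar\'e inequality of the Ginibre gas.

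\section{Well-Posedness and H\"older Continuity}

\subsection{Main result}

We identify a measure with its density. A weak solution of \eqref{E} is called \emph{regular} if $\rr_t:=\mathscr L_{X_t}$ satisfies
\begin{equation}\label{REG}
\sup_{t\in[\vv,1/\vv]}\|\rr_t\|_\infty<\infty,\qquad \vv\in(0,1).
\end{equation}
No rate is imposed as $t\downarrow0$. For $\al\in(0,1]$, let $[f]_\al$ be the $\al$-H\"older seminorm and put
$$\W_\al(\mu,\nu):=\sup\{|\mu(f)-\nu(f)|:\ f\text{ bounded},\ [f]_\al\le1\}.$$

By Lemma \ref{LG} below, for each $k\ge0$ there is a unique probability density $G_k$ in the Schwartz class such that
\begin{equation}\label{G}
G_k=Z_k^{-1}\e^{-V_k},\qquad V_k:=\tfrac14|x|^2+k\,g*G_k .
\end{equation}
For a non-atomic $\rr\in\PP$ and a Lipschitz vector field $\xi$, let $\Var_\rr(\xi):=\rr(|\xi-\rr(\xi)|^2)$ and
\begin{align*}
I(\rr,\xi)&:=\ff12\iint\big\<\nn^2g(x-y)(\xi(x)-\xi(y)),\xi(x)-\xi(y)\big\>\,\rr(\d x)\rr(\d y),\\
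\Gamma_k(\rr,\xi)&:=\rr(|\nn\xi|^2)+kI(\rr,\xi).
\end{align*}
Here $|\nn\xi|$ is the Hilbert--Schmidt norm. Since $\nn^2g(z)=|z|^{-2}(2\hat z\otimes\hat z-{\rm Id})$ with $\hat z:=z/|z|$, the integrand of $I$ is bounded. Let $\mathscr D$ be the set of non-affine $C^2$ functions with bounded Hessian. Define
$$\gamma(k):=\inf_{\phi\in\mathscr D}\ff{\Gamma_k(G_k,\nn\phi)}{\Var_{G_k}(\nn\phi)},\qquad \al_\kk:=1+2\inf_{0\le k\le\kk}\gamma(k).$$
The quotient does not change when an affine function is added to $\phi$. By cut-off, mollification and dominated convergence, the infimum may be taken over $\phi\in C_c^\infty$. The Gaussian Poincar\'e inequality gives $\gamma(0)=\ff12$.

\begin{thm}\label{T1} Let $d\ge2$ and $\kk\ge0$. Then $\al_\kk\in(0,2]$, and the following hold.
\begin{enumerate}
\item[$(1)$] For every $\mu\in\PP$, \eqref{E} has a regular weak solution with initial distribution $\mu$, and it is unique in law.
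\item[$(2)$] Let $\al\in(0,1]$. If $\al<\al_\kk$, there is $c=c(d,\kk,\al)$ such that
\begin{equation}\label{H}
\|P_t^*\mu-P_t^*\nu\|_1\le c\,t^{-\ff\al2}\,\W_\al(\mu,\nu),\qquad t>0,\ \mu,\nu\in\PP.
\end{equation}
If $\al>\al_\kk$, there is no such constant.
\end{enumerate}
\end{thm}

By scaling, each of \eqref{EC} and \eqref{H} holds for all $t>0$ as soon as it holds for one $t$. So the negative statements in this paper apply at every fixed time.

\subsection{A priori estimates}

Let $S_t:=\e^{t\Delta}$. Constants $c$ may change from line to line. They depend only on $d$, $\kk$ and the exponents involved. In this subsection they are uniform over couplings in $[0,\kk]$.

A \emph{flow} is a weakly continuous family $(\rr_t)_{t\ge0}$ of non-negative measures, of constant mass $m\le1$, which satisfies \eqref{REG} and, in the sense of distributions,
$$\pp_t\rr_t=\Delta\rr_t-\Div(b_t\rr_t),\qquad b_t:=K*\rr_t,\quad t>0.$$
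It is \emph{bounded} if $\sup_{t\ge0}\|\rr_t\|_\infty<\infty$. The class of flows is invariant under translations, forward time shifts and the scaling $\rr_t(x)\mapsto r^d\rr_{r^2t}(rx)$. If $m>0$, then $\rr/m$ is a flow of mass one for the coupling $m\kk$. By It\^o's formula, the marginals of a regular solution form a flow.

\begin{lem}\label{LA}
$(1)$ Each bounded density of mass at most one starts a unique bounded flow. The map $\rr_0\mapsto\rr_t$ is Lipschitz in $L^1\cap L^\infty$, uniformly on bounded sets of data and of times.

$(2)$ For any flows $\rr,\tilde\rr$, and $t>0$, $j\ge0$, $p\in[1,\infty]$,
\begin{gather}
\|\nn^j\rr_t\|_p\le ct^{-\ff j2-\ff d2(1-\ff1p)},\qquad \big\||\cdot|^{-1}*\rr_t\big\|_\infty\le ct^{-\ff12},\qquad\|\nn^jb_t\|_\infty\le ct^{-\ff{j+1}2},\label{A1}\\
\|K*(\rr_t-\tilde\rr_t)\|_\infty\le ct^{-\ff12}\|\rr_{t/2}-\tilde\rr_{t/2}\|_1.\label{A2}
\end{gather}

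$(3)$ A flow of mass one is the family of marginals of a weak solution of \eqref{E}. This solution is unique in law and satisfies
\begin{equation}\label{A3}
|X_t-X_0|\le c\sqrt t+\sqrt2|W_t|.
\end{equation}

$(4)$ Every sequence of flows has a subsequence converging to a flow, vaguely at $t=0$ and locally uniformly on $(0,\infty)\times\R^d$. In particular, every $\mu\in\PP$ starts a flow.
\end{lem}

\begin{proof}
Splitting the integral at a suitable radius gives
\begin{equation}\label{A4}
\big\||\cdot|^{-1}*u\big\|_\infty\le c\|u\|_1^{1-\ff1d}\|u\|_\infty^{\ff1d}.
\end{equation}
So the usual contraction argument in $L^1\cap L^\infty$ applies to
\begin{equation}\label{DU}
\rr_t=S_{t-s}\rr_s-\int_s^t\Div\, S_{t-r}(b_r\rr_r)\,\d r .
\end{equation}
It gives local existence, uniqueness, Lipschitz dependence and smoothness at positive times. The solution is non-negative and conserves mass, as it solves a linear Fokker--Planck equation with bounded drift. Since $\Div K\ge0$, for $p\ge2$,
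$$\ff{\d}{\d t}\int\rr_t^p=-\ff{4(p-1)}p\int|\nn\rr_t^{p/2}|^2-(p-1)\int\rr_t^p\,\Div\, b_t\le-2\int|\nn\rr_t^{p/2}|^2.$$
Hence $\|\rr_t\|_\infty$ does not increase, which proves (1).

Nash's iteration of the same inequality (see \cite{FS}), started at time $\vv\downarrow0$, gives $\|\rr_t\|_\infty\le ct^{-d/2}$ for every flow. By scaling, the rest of \eqref{A1} need only be checked at $t=1$. There it follows by bootstrapping \eqref{DU} on $[\ff12,1]$ with \eqref{A4}.

For \eqref{A2} we may take $t=2$. Let $w:=\rr-\tilde\rr$ and $1-\ff1p=\ff3{2d}$, and put $y_s:=\|w_s\|_1+\|w_s\|_p$. H\"older's inequality gives $\|K*w_s\|_\infty\le cy_s$. So by \eqref{DU},
$$y_s\le c(s-1)^{-\ff34}\|w_1\|_1+c\int_1^s(s-r)^{-\ff12}y_r\,\d r,\qquad s\in(1,2].$$
The singular Gronwall lemma yields \eqref{A2}.

Since $\int_0^t\|b_r\|_\infty\d r\le c\sqrt t$, the superposition principle \cite{Tr} provides a weak solution with marginals $\rr_t$, and \eqref{A3} holds. On $[\vv,\infty)$ the drift is bounded and Lipschitz, so the law of the path there is determined by the flow. Letting $\vv\downarrow0$ proves (3).

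Finally, \eqref{A1} and the equation give compactness for $t>0$. The drifts converge locally uniformly because $K$ vanishes at infinity, so the limit solves the equation. By \eqref{A3},
$$|\rr_t(f)-\rr_0(f)|\le c\sqrt t\,\|\nn f\|_\infty,\qquad f\in C_c^1 .$$
This passes to the limit and shows that the limit has constant mass and is weakly continuous. The last assertion follows by taking the data $S_{1/n}\mu$.
\end{proof}

Let $\mathscr N(w):=c_d\int|\zeta|^{-d}|\hat w(\zeta)|^2\d\zeta$, with $c_d>0$ chosen so that
$$\mathscr N(w)=\iint g(x-y)w(x)\overline{w(y)}\,\d x\d y$$
for Schwartz functions of integral zero. Let $\rr$ be a probability density with $\rr,\nn\rr\in L^1\cap L^\infty$, and let $\xi\in C_b^1$. Then
\begin{equation}\label{I}
I(\rr,\xi)=\rr\big(\<\nn(\nn g*\rr)\,\xi,\xi\>\big)+\mathscr N(\Div(\rr\xi)).
\end{equation}
To see this, replace $g$ by $S_\vv g$, expand the square, apply Plancherel's theorem, and let $\vv\downarrow0$, using $|\nn^2S_\vv g(z)|\le c|z|^{-2}$.

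\begin{lem}\label{LG} Let $k\in[0,\kk]$.

$(1)$ Equation \eqref{G} has a unique solution $G=G_k$ among Schwartz probability densities, and it is radial. The only flow with coupling $k$ starting from $\delta_0$ is $t^{-d/2}G(x/\sqrt t)$.

$(2)$ There is $\lambda=\lambda(d,\kk)\in(0,1)$ such that $\lambda\Var_G(f)\le G(|\nn f|^2)$ for all Lipschitz $f$.

$(3)$ Put $\mathscr Q(w):=\int|w|^2G^{-1}+k\mathscr N(w)$. Then
\begin{equation}\label{BO}
\Gamma_k(G,\nn\phi)+\tfrac12G(|\nn\phi|^2)=\mathscr Q(\Div(G\nn\phi)),\qquad\phi\in C_c^\infty.
\end{equation}
Consequently $\al_\kk\ge2\lambda$.
\end{lem}

\begin{proof}
(1) Let $\rr$ be a flow from $\delta_0$, and put $u_\tau(x):=\e^{d\tau/2}\rr_{\e^\tau}(\e^{\tau/2}x)$ for $\tau\in\R$. By \eqref{A1}, \eqref{A3} and interpolation, $\{u_\tau\}$ is bounded in the Schwartz space, hence relatively compact there. The Gaussian lower bound for bounded drifts \cite{Ar}, applied on $[t/2,t]$, gives $|\log u_\tau|\le c(1+|x|^2)$. We have $\pp_\tau u=\Div J$ with $J:=\nn u+u\nn(\ff14|x|^2+kg*u)$. Therefore the free energy
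$$\mathscr F(u):=\int u\log u+\ff14\int|x|^2u+\ff k2\int u\,(g*u)$$
is bounded along $u_\tau$ and satisfies
$$\ff\d{\d\tau}\mathscr F(u_\tau)=-\int\ff{|J_\tau|^2}{u_\tau}\le-\|J_\tau\|_1^2.$$
Choose $\tau_n\to-\infty$ such that $\|J_{\tau_n}\|_1\to0$ and $u_{\tau_n}$ converges to some $G$. Then $G$ solves \eqref{G}, and $\mathscr F(u_\tau)\le\mathscr F(G)$ for all $\tau$. On the other hand, \eqref{G} gives
$$\mathscr F(u)-\mathscr F(G)=\Ent(u|G)+\tfrac k2\mathscr N(u-G)$$
for every Schwartz probability density $u$. Hence $u_\tau=G$ for all $\tau$. The same identity shows that any solution of \eqref{G} is the unique minimizer of $\mathscr F$. So $G$ is unique, and therefore radial.

(2) Let $\ell:=\ff12\log(4\kk+1+|x|^2)$. The bounds on $\|G\|_\infty$ and $G(|\cdot|)$ give $|g*G+\ell|\le c$. Also $\nn^2(\ff14|x|^2-k\ell)\ge\ff14{\rm Id}$. So the Bakry--\'Emery criterion and stability under bounded perturbations apply; see \cite{BGL}.

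(3) For $w:=\Div(G\nn\phi)$, Bochner's formula reads
$$\int\ff{w^2}G=G\big(|\nn^2\phi|^2+\<\nn^2V_k\nn\phi,\nn\phi\>\big).$$
Together with \eqref{G} and \eqref{I}, this is \eqref{BO}. By (2), $\mathscr Q(w)\ge\int w^2/G\ge\lambda G(|\nn\phi|^2)$. Thus $\Gamma_k(G,\nn\phi)\ge(\lambda-\ff12)G(|\nn\phi|^2)$. Extend this to $\mathscr D$ and subtract a linear function so that $G(\nn\phi)=0$. We obtain $\gamma(k)\ge\lambda-\ff12$.
\end{proof}

\subsection{The linearized equation}

Given a flow $\rr$, consider the backward equation
\begin{equation}\label{L}
\pp_s\phi_s+\Delta\phi_s+\A_s\phi_s=0,\qquad \A_s\phi(x):=\int\<K(x-y),\nn\phi(x)-\nn\phi(y)\>\,\rr_s(\d y).
\end{equation}
The gradient $\xi_s:=\nn\phi_s$ solves
\begin{equation}\label{LX}
\begin{split}
&\pp_s\xi_s+\Delta\xi_s+\B_s\xi_s=0,\\
&\B_s\xi(x):=\int\big\{(K(x-y)\cdot\nn)\xi(x)+\nn K(x-y)(\xi(x)-\xi(y))\big\}\rr_s(\d y).
\end{split}
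\end{equation}
Constant vectors solve \eqref{LX}. The integrand of $\B_s\xi$ is bounded by $c\|\nn\xi\|_\infty|x-y|^{-1}$. By \eqref{A1},
\begin{equation}\label{LB}
\|\A_s\phi\|_\infty\le c\min\big\{\|\nn^2\phi\|_\infty,\ s^{-\ff12}\|\nn\phi\|_\infty\big\},\qquad\|\nn\A_s\phi\|_\infty\le cs^{-\ff12}\|\nn^2\phi\|_\infty,
\end{equation}
and $\A_s$ maps $C_b^{j+1}$ boundedly to $C_b^j$. So for $f\in C_b^\infty$, Picard iteration in
\begin{equation}\label{LD}
\phi_s=S_{t-s}\phi_t+\int_s^tS_{r-s}\A_r\phi_r\,\d r
\end{equation}
gives a unique solution $\phi_s=:U_{s,t}f\in C_b^\infty$, $0<s\le t$, with $\phi_t=f$. For a bounded flow it extends to $s=0$ in $C_b^2$. From \eqref{LB}, \eqref{LD} and the singular Gronwall lemma,
\begin{equation}\label{LS}
\|\nn^jU_{s,t}f\|_\infty\le c(t-s)^{-\ff{j-i}2}\|\nn^if\|_\infty,\qquad \tfrac t2\le s<t,\quad 0\le i\le j\le2 .
\end{equation}
The case $(i,j)=(0,2)$ is obtained by composing two steps.

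If $\rr$ has mass one, we integrate \eqref{LX} against $\rr_s$ and against $\xi_s\rr_s$, and symmetrize in $(x,y)$. This gives
\begin{equation}\label{EN}
\ff\d{\d s}\rr_s(\xi_s)=0,\qquad\ff\d{\d s}\rr_s(|\xi_s|^2)=2\Gamma_\kk(\rr_s,\xi_s).
\end{equation}

The operators $U_{s,t}$ compute derivatives in the initial distribution. Let $\vv\mapsto\mu^\vv$ be a $C^1$ curve of probability densities in $L^1\cap L^\infty$, with bounded flows $\rr^\vv$ and operators $U^\vv$. For $w:=\rr^{\vv'}-\rr^\vv$ and $\phi_s:=U^\vv_{s,t}f$, the oddness of $K$ gives
$$w_t(f)=w_0(\phi_0)+\int_0^tw_s\big(\<K*w_s,\nn\phi_s\>\big)\d s .$$
By Lemma \ref{LA}(1), the last term is $O(|\vv'-\vv|^2)$. So the Lipschitz function $\vv\mapsto\rr_t^\vv(f)$ satisfies
\begin{equation}\label{DER}
\ff\d{\d\vv}\rr_t^\vv(f)=\int(U_{0,t}^\vv f)\,\pp_\vv\mu^\vv .
\end{equation}

\begin{prp}\label{SCH} Let $0<\al<\al_\kk$. There is $c$ such that for every flow and every $f\in C_b^\infty$,
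$$\|\nn^2U_{s,t}f\|_\infty\le c\,(t/s)^{1-\ff\al2}\|\nn^2f\|_\infty,\qquad0<s\le t.$$
\end{prp}

\begin{proof}
(a) \emph{Counting scales.} By scaling, let $t=1$. Put
$$\phi_s:=U_{s,1}f,\qquad s_j:=2^{-j},\qquad a_j:=s_j^{1-\al/2}\|\nn^2\phi_{s_j}\|_\infty .$$
By \eqref{LS}, $a_j\le ca_{j-1}$, and it suffices to show $\sup_ja_j\le ca_0$. For $L\in\mathbb N$, call $j$ \emph{$L$-good} if $j\ge L$ and
\begin{equation}\label{GOOD}
(\rr_0\otimes\rr_0)\big\{2^{-L}s_j\le|x-y|^2\le2^Ls_j\big\}\le 1/L .
\end{equation}
Each pair $(x,y)$ belongs to at most $2L+1$ of these sets. So, whatever $\rr_0$ is, at most $L+L(2L+1)$ indices fail to be $L$-good. It is thus enough to find $L=L(d,\kk,\al)$ such that
\begin{equation}\label{REC}
a_j\le\max_{i<j}a_i\qquad\text{for every $L$-good }j .
\end{equation}

(b) \emph{Blow-up.} Suppose that for each $L=n$, \eqref{REC} fails for some flow, some $f$ and some $j$. Choose $x_n$ with $|\nn^2\phi_{s_j}(x_n)|\ge\ff12\|\nn^2\phi_{s_j}\|_\infty>0$, and set
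$$\xi^n_s(x):=\ff{\nn\phi_{s_js}(x_n+\sqrt{s_j}\,x)-\nn\phi_{s_j}(x_n)}{\sqrt{s_j}\,\|\nn^2\phi_{s_j}\|_\infty}.$$
This solves \eqref{LX} for the correspondingly rescaled flow $\rr^n$. By the failure of \eqref{REC} and by \eqref{LS},
\begin{equation}\label{BU}
\xi_1^n(0)=0,\qquad|\nn\xi_1^n(0)|\ge\tfrac12,\qquad\|\nn\xi^n_s\|_\infty\le cs^{\ff\al2-1}\quad\text{for }\tfrac12\le s\le2^n .
\end{equation}
Hence $(\pp_s+\Delta)\xi^n$ is uniformly bounded. By Duhamel's formula, $\xi^n$ is locally bounded, uniformly in $n$. We apply interior $W^{2,1}_p$ estimates and Lemma \ref{LA}(4). Along a subsequence, $\xi^n$ and $\nn\xi^n$ converge locally uniformly on $(\ff12,\infty)\times\R^d$ to $\xi$ and $\nn\xi$, and $\rr^n$ converges to a flow $\rr$.

The region $|x-y|>R$ contributes at most $c/R$ to the integral in \eqref{LX}. So $\xi$ solves \eqref{LX} for $\rr$. It is a gradient field, and it satisfies \eqref{BU} for all $s>\ff12$.

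(c) \emph{Rigidity.} By \eqref{GOOD}, $(\rr_0\otimes\rr_0)\{x\ne y\}=0$. Thus $\rr_0=m\delta_a$ for some $m\in[0,1]$ and $a\in\R^d$. Let $k:=m\kk$ and $\bar\rr_s(x):=s^{-d/2}G_k((x-a)/\sqrt s)$. By Lemma \ref{LG}, $\rr=m\bar\rr$. So $\xi$ solves \eqref{LX} for the coupling $k$ and the flow $\bar\rr$; this is also true when $m=0$.

The identities \eqref{EN} remain valid, since $\bar\rr_s$ is a Schwartz function and the local $W^{2,1}_p$ norms of $\xi$ grow at most linearly in $x$. By scaling and the definition of $\gamma(k)$, the function $v(s):=\Var_{\bar\rr_s}(\xi_s)$ satisfies $v'(s)\ge2\gamma(k)v(s)/s$. With \eqref{BU} this gives
$$s^{2\gamma(k)}v(1)\le v(s)\le cs\|\nn\xi_s\|_\infty^2\le cs^{\al-1},\qquad s\ge1 .$$
As $\al-1<2\gamma(k)$, we get $v(1)=0$. Since $G_k>0$, the field $\xi_1$ is constant. This contradicts $|\nn\xi_1(0)|\ge\ff12$.
\end{proof}

\begin{lem}\label{LU} Let $\al\in(0,1]$ and $\al<\al_\kk$. For every bounded flow, $f\in C_b^\infty$ and $0\le s<t$,
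\begin{equation}\label{U1}
[U_{s,t}f]_\al\le c(t-s)^{-\ff\al2}\|f\|_\infty .
\end{equation}
If $\al_\kk>1$, then also
\begin{equation}\label{U2}
\|\nn U_{s,t}f\|_\infty\le c\|\nn f\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
After a time shift and scaling, $s=0$ and $t=2$. Let $\phi_r:=U_{r,2}f$ and $0<\beta<\al_\kk$. By \eqref{LB}, \eqref{LD} and Proposition \ref{SCH}, for $r\in[0,1]$,
\begin{align*}
\|\nn\phi_r\|_\infty&\le\|\nn\phi_1\|_\infty+c\|\nn^2\phi_1\|_\infty\int_r^1(u-r)^{-\ff12}u^{\ff\beta2-1}\d u,\\
\|\phi_0-S_r\phi_r\|_\infty&\le cr^{\ff\beta2}\|\nn^2\phi_1\|_\infty .
\end{align*}
If $\al_\kk>1$, take $\beta>1$ and $r=0$. Then \eqref{LS} gives \eqref{U2}, as well as \eqref{U1} for $\al=1$.

If $\al<1$, take $\beta=\al$ and $\|f\|_\infty=1$. We obtain $\|\phi_0\|_\infty\le c$ and
$$|\phi_0(x)-\phi_0(y)|\le cr^{\ff\al2}+cr^{\ff{\al-1}2}|x-y|,\qquad r\in(0,1].$$
For $|x-y|\le1$, choose $r=|x-y|^2$.
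\end{proof}

The next lemma gives the converse statements, here and in Section 3.

\begin{lem}\label{LN} Assume that flows are determined by their initial values, for all couplings in $[0,\kk]$. Let either $\al\in(0,1]$ and $D=\W_\al$, or $\al=1$ and $D=\W_2$. If
\begin{equation}\label{N0}
\|P_t^*\mu-P_t^*\nu\|_1\le Ct^{-\ff\al2}D(\mu,\nu),\qquad t>0,\ \mu,\nu\in\PP_2,
\end{equation}
then $\al\le\al_\kk$. Moreover, if \eqref{EC} holds for $\kk$, it holds for every coupling in $(0,\kk)$.
\end{lem}

\begin{proof}
(a) \emph{Lowering the coupling.} Let $m\in(0,1)$. Replace $\mu$ by $m\mu+(1-m)\delta_z$, and likewise $\nu$. This does not increase $D$. Let $|z|\to\infty$. By Lemma \ref{LA}(4) and uniqueness, the two flows converge pointwise to $m$ times the flows from $\mu$ and $\nu$ with coupling $m\kk$. By Fatou's lemma, \eqref{N0} holds for the coupling $m\kk$, with another constant. The same applies to \eqref{EC}, since $\Ent(u|v)$ is the integral of the non-negative function $u\log\ff uv-u+v$.

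(b) \emph{Linearization.} Fix $k\in(0,\kk]$, let $G:=G_k$, and let $U$ belong to the self-similar flow with coupling $k$. For $0\ne h\in C_c^\infty$, put
$$h_\tau(x):=(U_{\e^{-\tau},1}h)(\e^{-\tau/2}x)=U_{1,\e^\tau}\big[h(\e^{-\tau/2}\,\cdot)\big](x),\qquad\tau\ge0.$$
Then $\pp_\tau h_\tau=\mathcal Lh_\tau$, where $\mathcal L:=\Delta-\ff12x\cdot\nn+\A_1$. Let $\mathscr E(u,v):=G(\<\nn u,\nn v\>)$. By \eqref{G}, \eqref{LX} and integration by parts, $-\mathscr E(\mathcal Lu,v)$ is the symmetric bilinear form associated with $\Gamma_k(G,\nn u)+\ff12\mathscr E(u,u)$. So $\mathscr E(h_{\tau-\sigma},h_\sigma)$ does not depend on $\sigma$. It follows that $N(\tau):=\mathscr E(h_\tau,h)$ satisfies
\begin{equation}\label{N1}
N(2\tau)=\mathscr E(h_\tau,h_\tau)\ge0,\qquad N(\tau)^2\le N(0)N(2\tau).
\end{equation}

For small $|\vv|$, $\mu^\vv:=G-\vv\,\Div(G\nn h)$ is a probability density, and $D(G,\mu^\vv)=O(|\vv|)$. For $D=\W_2$ this holds because the curve $\mu^\vv$ has the bounded velocity field $G\nn h/\mu^\vv$. By \eqref{DER} on the time interval $[1,\e^\tau]$ and \eqref{N0},
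$$N(\tau)\le C_h\e^{-\al\tau/2},\qquad\tau\ge1 .$$
Iterating \eqref{N1}, we get for all $\tau>0$
$$\ff{N(\tau)}{N(0)}\le\limsup_{n\to\infty}\Big(\ff{N(2^n\tau)}{N(0)}\Big)^{2^{-n}}\le\e^{-\al\tau/2}.$$
Differentiating at $\tau=0$ gives $\Gamma_k(G,\nn h)\ge\ff{\al-1}2G(|\nn h|^2)$. As in Lemma \ref{LG}(3), this implies $\gamma(k)\ge\ff{\al-1}2$. The last inequality also holds for $k=0$. Hence $\al\le\al_\kk$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We have $\al_\kk\in(0,2]$ by Lemma \ref{LG} and $\gamma(0)=\ff12$. Fix $\al\in(0,1]$ with $\al<\al_\kk$. For bounded probability densities $\mu,\nu$, apply \eqref{DER} to $\mu^\vv:=\mu+\vv(\nu-\mu)$ and use \eqref{U1}. This proves \eqref{H} for bounded flows.

Now let $\rr,\tilde\rr$ be any two flows of mass one. Restarted at a time $s\in(0,t)$, they are bounded. So by \eqref{A3},
$$\|\rr_t-\tilde\rr_t\|_1\le c(t-s)^{-\ff\al2}\W_\al(\rr_s,\tilde\rr_s)\le c(t-s)^{-\ff\al2}\big\{\W_\al(\rr_0,\tilde\rr_0)+cs^{\ff\al2}\big\}.$$
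Letting $s\downarrow0$ gives uniqueness of flows, and \eqref{H}. Assertion (1) follows from Lemma \ref{LA}(3)--(4). The last claim in (2) follows from Lemma \ref{LN}.\qed

\section{Log-Harnack Inequality}

\subsection{Main result}

\begin{thm}\label{T2} Let $d\ge2$ and $\kk\ge0$.
\begin{enumerate}
\item[$(1)$] If $\al_\kk>1$, there is $c=c(d,\kk)$ such that \eqref{EC} holds and
\begin{equation}\label{W2}
\W_2(P_t^*\mu,P_t^*\nu)\le c\,\W_2(\mu,\nu),\qquad t>0,\ \mu,\nu\in\PP_2 .
\end{equation}
\item[$(2)$] If $\al_\kk<1$, then \eqref{EC} holds for no constant $c$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{T2}}

The main point is an $L^2$ version of \eqref{U2}.

\begin{prp}\label{P2} If $\al_\kk>1$, then for every bounded flow of mass one,
$$\rr_0(|\nn U_{0,t}f|^2)\le c\,\rr_t(|\nn f|^2),\qquad t>0,\ f\in C_b^\infty .$$
\end{prp}

\begin{proof}
We may assume $t=1$ and $\rr_1(|\nn f|^2)=1$. Let $P^\rr_{s,r}$ be the linear Markov evolution generated by $\Delta+b_r\cdot\nn$. Put $\phi_s:=U_{s,1}f$, $\xi_s:=\nn\phi_s$ and
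$$A:=\sup_{s\in[0,1]}\|\xi_s\|_{L^2(\rr_s)}<\infty,\qquad\Lambda(x):=1+\big(P^\rr_{0,1}|\nn f|^2(x)\big)^{\ff12}.$$
We first prove a local bound with a polynomial loss in $s$, and then remove the loss by Lemma \ref{LU}.

(a) We claim that
\begin{equation}\label{CR}
|\xi_s(y)|\le cs^{-c}\Lambda(x),\qquad|y-x|\le2,\quad 0<s\le\tfrac12 .
\end{equation}
By \eqref{I} and \eqref{A1}, $\Gamma_\kk(\rr_s,\xi_s)\ge-\ff cs\rr_s(|\xi_s|^2)$. So \eqref{EN} gives $\|\xi_s\|_{L^2(\rr_s)}\le s^{-c}$. Let
$$h_s:=\int\<K(\cdot-z),\xi_s(z)\>\rr_s(\d z).$$
By the Hardy--Littlewood--Sobolev inequality, $\|h_s\|_{2d}\le c\|\rr_s\xi_s\|_{2d/(2d-1)}\le cs^{-c}$. Equation \eqref{L} can be written as
$$\phi_s=P^\rr_{s,1}f-\int_s^1P^\rr_{s,r}h_r\,\d r .$$
Since $\|\nn b_r\|_\infty\le c/r$, synchronous coupling gives $|\nn P^\rr_{s,r}u|\le(r/s)^cP^\rr_{s,r}|\nn u|$. For $r/2\le s<r$, Duhamel's formula and Gronwall's lemma give $\|\nn P^\rr_{s,r}u\|_\infty\le c(r-s)^{-3/4}\|u\|_{2d}$. Combining these bounds,
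\begin{equation}\label{CR1}
|\xi_s(y)|\le cs^{-c}\big(1+P^\rr_{s,1}|\nn f|(y)\big).
\end{equation}

Next let $q:=2^{1/3}$, $u\ge0$, $s\le\ff12$ and $|y-z|\le R$. Then
\begin{gather*}
(P^\rr_{s,1}u(y))^q\le s^{-c}S_{1-s}u^q(y),\qquad(S_{1-s}u(y))^q\le c_RS_{9/10}u^q(z),\\
(S_{9/10}u(z))^q\le cP^\rr_{1/10,1}u^q(z).
\end{gather*}
The first and third follow from Girsanov's theorem and H\"older's inequality, as $\int_s^1\|b_r\|_\infty^2\d r\le c\log\ff1s$. The second is H\"older's inequality for two Gaussian densities, and uses $q>\ff{10}9$. Chaining the three yields
$$(P^\rr_{s,1}u(y))^2\le c_Rs^{-c}P^\rr_{1/10,1}u^2(z).$$
By \eqref{A1}, $P^\rr_{0,1/10}(x,\d z)$ gives mass at least $\ff12$ to a ball of fixed radius around $x$. Integrate over this ball, with $u=|\nn f|$, and use \eqref{CR1}. This proves \eqref{CR}.

(b) Fix $x$, write $B_R:=B(x,R)$, and put
$$M(R):=\sup\big\{|\xi_s(y)|:\ s\in[0,\tfrac12],\ y\in B_R\big\}<\infty .$$
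Let $1\le R<R+\delta\le2$. Take $\chi\in C_c^\infty(B_{R+\delta})$ with $\chi=1$ on $B_R$ and $|\nn^j\chi|\le c\delta^{-j}$. Let $\eta$ be a translate of a fixed smooth probability density, supported in $B_1$. Set
$$a_s:=\int\eta\phi_s,\qquad\psi_s:=\chi(\phi_s-a_s),\qquad v_s:=(\phi_s-a_s)\nn\chi .$$
For $s\le\ff12$ we have $|\phi_s-a_s|\le cM(R+\delta)$ on $B_{R+\delta}$. Since $\eta*|K|\le c$, \eqref{L} gives $|a_s'|\le c(M(1)+A)$. The function $e_s:=(\pp_s+\Delta+\A_s)\psi_s$ equals
\begin{align*}
e_s(y)={}&\big\{-a_s'\chi+2\<\nn\chi,\xi_s\>+(\phi_s-a_s)\Delta\chi\big\}(y)\\
&+\int\big\<K(y-z),\,v_s(y)-v_s(z)+(\chi(y)-\chi(z))\xi_s(z)\big\>\rr_s(\d z).
\end{align*}
The differences cancel the singularity of $K$. Therefore $\|e_s\|_\infty\le c\delta^{-2}(M(R+\delta)+A)$.

For $s\le\tau\le\ff12$ we have $\psi_s=U_{s,\tau}\psi_\tau-\int_s^\tau U_{s,r}e_r\,\d r$. Apply \eqref{U2} and \eqref{CR} to the first term, and \eqref{U1} with $\al=1$ to the second. For $s\ge\tau$ use \eqref{CR} directly. We get
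$$M(R)\le c\delta^{-1}\tau^{-c}\Lambda(x)+c\sqrt\tau\,\delta^{-2}\big(M(R+\delta)+A\big).$$
Given $\vv\in(0,\ff14]$, take $\sqrt\tau$ to be a small multiple of $\vv\delta^2$. Then for some $n=n(d,\kk)\ge1$,
$$M(R)\le\vv M(R+\delta)+\vv A+c(\vv\delta)^{-n}\Lambda(x).$$
Fix $\vv:=2^{-n-1}$ and iterate along $R_j:=2-2^{-j}$. This gives
$$|\xi_0(x)|\le M(1)\le\tfrac12A+c\Lambda(x).$$

(c) Since $\|\Lambda\|_{L^2(\rr_0)}\le2$, it follows that $\|\xi_0\|_{L^2(\rr_0)}\le\ff12A+c$. The same argument applies to the flow restarted at any $s\in[0,1)$ and rescaled to unit time. Hence $A\le\ff12A+c$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assertion (2) follows from Pinsker's inequality and Lemma \ref{LN}. We prove (1).

Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$, and let $Z$ be an independent standard Gaussian vector. For $\delta>0$, let $\mu^\vv$ be the law of $X^\vv:=X+\vv(Y-X)+\delta Z$. This is a $C^1$ curve in $L^1\cap L^\infty$. By \eqref{DER} and Proposition \ref{P2},
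$$\Big|\ff\d{\d\vv}\rr_t^\vv(f)\Big|=\big|\E\<\nn U^\vv_{0,t}f(X^\vv),Y-X\>\big|\le c\,\W_2(\mu,\nu)\|\nn f\|_{L^2(\rr_t^\vv)}.$$
By Riesz representation in $L^2(\rr_t^\vv(\d x)\d\vv)$, there is a vector field $v^\vv$ with
$$\pp_\vv\rr_t^\vv+\Div(v^\vv\rr_t^\vv)=0,\qquad\int_0^1\rr_t^\vv(|v^\vv|^2)\,\d\vv\le c\,\W_2(\mu,\nu)^2 .$$
This action bounds $\W_2(\rr_t^0,\rr_t^1)^2$ by \cite[Theorem 8.3.1]{AGS}. Let $\delta\downarrow0$, using \eqref{H} and the lower semicontinuity of $\W_2$. This proves \eqref{W2}.

For \eqref{EC} we may take $t=1$. We use a coupling by change of measure \cite{ATW} on $[\ff12,1]$. Let $\rr,\tilde\rr$ be the flows from $\mu,\nu$, with drifts $b,\tilde b$. By \eqref{A2} and \eqref{H} with $\al=1$,
$$\|b_s-\tilde b_s\|_\infty\le c\,\W_2(\mu,\nu),\qquad s\in[\tfrac12,1].$$
Take an optimal coupling $(X_{1/2},Y_{1/2})$ of $\rr_{1/2}$ and $\tilde\rr_{1/2}$, and let $X_s$ solve \eqref{E} from time $\ff12$. Put
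$$Y_s:=X_s+2(1-s)(Y_{1/2}-X_{1/2}).$$
Then $Y_1=X_1$ and $\d Y_s=(\tilde b_s(Y_s)+\zeta_s)\d s+\sqrt2\,\d W_s$, where by \eqref{A1}
$$|\zeta_s|\le c|Y_{1/2}-X_{1/2}|+c\,\W_2(\mu,\nu).$$
Conditionally on the data at time $\ff12$, $\zeta$ is bounded. So Girsanov's theorem gives a probability $\mathbb Q$ under which $Y_1$ has law $\tilde\rr_1$, and
$$\Ent(\rr_1|\tilde\rr_1)\le\Ent(\mathbb P|\mathbb Q)=\ff14\E\int_{1/2}^1|\zeta_s|^2\d s\le c\,\W_2(\mu,\nu)^2,$$
where the last step uses \eqref{W2}.
\end{proof}

\section{Phase Transition}

\subsection{Main result}

\begin{thm}\label{T3}
$(1)$ If $d=2$, then $\al_\kk>1$ for every $\kk\ge0$. So \eqref{EC} and \eqref{W2} hold for the planar Coulomb interaction of any strength.

$(2)$ If $d\ge3$, then $\al_\kk>1$ for small $\kk$, and
\begin{equation}\label{UP}
\al_\kk\le\ff{4\{d(d+2)+\kk\}}{(d+2)(2d+\kk)},\qquad\kk\ge0 .
\end{equation}
There is a constant $\kk_c\in\big(0,\ff{2d(d+2)}{d-2}\big]$ such that \eqref{EC} holds for $\kk<\kk_c$ and fails for $\kk>\kk_c$.

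$(3)$ If $d\ge3$, then $\al_\kk\to0$ as $\kk\to\infty$.
\end{thm}

\begin{exa}
For $d=2$, taking $\nu=\delta_0$ shows that every $\mu\in\PP_2$ approaches the self-similar solution at the rate $\Ent(P_t^*\mu|P_t^*\delta_0)\le c\,\mu(|\cdot|^2)/t$. For $d=3$ and $\kk>30$, the SDE is well-posed for all initial distributions, but \eqref{EC} fails at every $t>0$.
\end{exa}

\subsection{Proof of Theorem \ref{T3}}

We write $G=G_k$ and $V=V_k$.

\begin{proof}[Proof of $(1)$]
Let $k\le\kk$. We show $\gamma(k)\ge\lambda/2$, with $\lambda$ from Lemma \ref{LG}.

Here $\Delta V=1-2\pi kG$. At a maximum point of $G$ we have $\Delta V\ge0$, so $2\pi kG\le1$ everywhere. Thus $V$ is radial and subharmonic, and hence $V'(r)\ge0$.

Identify $\R^2$ with $\mathbb C$, and vector fields with complex functions. Let $\pp:=\ff12(\pp_1-{\rm i}\pp_2)$, so that $\Div=2\,{\rm Re}\,\pp$. In $L^2(G)$ we have $\bar\pp^*\eta=-G^{-1}\pp(G\eta)$ and $[\bar\pp,\bar\pp^*]=\ff14\Delta V$. So for $\eta\in C_c^\infty(\mathbb C;\mathbb C)$,
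$$\int\ff{|\pp(G\eta)|^2}G=G(|\bar\pp\eta|^2)+\ff14G\big((1-2\pi kG)|\eta|^2\big).$$
Since $-\Delta g=2\pi\delta_0$, Plancherel's theorem gives $\mathscr N(\pp(G\eta))=\ff\pi2\int G^2|\eta|^2$. The terms containing $k$ therefore cancel:
\begin{equation}\label{HO}
4\mathscr Q(\pp(G\eta))=G\big(4|\bar\pp\eta|^2+|\eta|^2\big).
\end{equation}

By rotation invariance, both quadratic forms defining $\gamma(k)$ split over angular frequencies. So we may take a real $\phi\in C_c^\infty$ with frequencies $\pm\ell$ only. Let $\xi:=\nn\phi$ and $w:=\Div(G\xi)$.

If $\ell=0$, then $G\xi$ is curl free, so $w=2\pp(G\xi)$. By \eqref{HO}, $\mathscr Q(w)\ge G(|\xi|^2)$. Then \eqref{BO} gives $\Gamma_k(G,\xi)\ge\ff12\Var_G(\xi)$.

If $\ell\ge1$, write $w=w_-+\overline{w_-}$, where $w_-=\bar z^\ell\omega(|z|^2)$ with $\omega$ smooth and compactly supported. Put
$$\eta:=-G^{-1}\bar z^{\ell-1}\int_{|z|^2}^\infty\omega\ \in C_c^\infty .$$
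Then $\pp(G\eta)=w_-$, so $\Div(G\eta)=\Div(G\xi)$. Testing this identity with linear functions and with $\phi$ gives $G(\eta)=G(\xi)$ and $G(|\eta|^2)\ge G(|\xi|^2)$. In particular $\Var_G(\eta)\ge\Var_G(\xi)$.

In polar coordinates $\eta=a(r)\e^{-{\rm i}(\ell-1)\theta}$, with $a(0)=0$ if $\ell\ge2$. Hence $2|\bar\pp\eta|=|a'+\ff{\ell-1}ra|$, and integration by parts gives
$$4G(|\bar\pp\eta|^2)=G(|\nn\eta|^2)+(\ell-1)\,G\Big(\ff{V'}r|\eta|^2\Big)\ge\lambda\Var_G(\eta).$$
Since $w_-$ and $\overline{w_-}$ are $\mathscr Q$-orthogonal, \eqref{HO} yields
$$\mathscr Q(w)=2\mathscr Q(w_-)\ge\tfrac12G(|\xi|^2)+\tfrac\lambda2\Var_G(\xi).$$
By \eqref{BO}, $\Gamma_k(G,\xi)\ge\ff\lambda2\Var_G(\xi)$. Thus $\al_\kk\ge1+\lambda$, and Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of $(2)$]
Now
\begin{equation}\label{DV}
\Delta V=\tfrac d2-k(d-2)|\cdot|^{-2}*G\le\tfrac d2 .
\end{equation}
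For a Lipschitz function $u$, Hardy's inequality applied to $u\sqrt G$ gives
\begin{align*}
\ff{(d-2)^2}4\int\ff{|u(x)|^2}{|x-y|^2}G(\d x)&\le G\big(|\nn u|^2+(\tfrac12\Delta V-\tfrac14|\nn V|^2)|u|^2\big)\\
&\le G\big(|\nn u|^2+\tfrac d4|u|^2\big).
\end{align*}
Take $u=\xi-\xi(y)$, integrate in $G(\d y)$, and use Lemma \ref{LG}(2). For $k\le1$ we get $|I(G,\xi)|\le C\,G(|\nn\xi|^2)$, with $C=C(d)$. So $\gamma(k)\ge\ff12\lambda(d,1)$ whenever $k\le1\wedge\ff1{2C}$. Hence $\al_\kk>1$ for small $\kk$.

For \eqref{UP}, take $\phi(x)=x_1x_2$. Under $G\otimes G$, the direction $\hat z$ of $z=x-y$ is uniform on the sphere. Therefore
$$\Gamma_k(G,\nn\phi)=2+\ff k2\,\E\big[8\hat z_1^2\hat z_2^2-\hat z_1^2-\hat z_2^2\big]=2-\ff{k(d-2)}{d(d+2)} .$$
Symmetrizing the identity $G(\<x,\nn V\>)=d$ gives
\begin{equation}\label{M2}
G(|\cdot|^2)=2d+k .
\end{equation}
So $\Var_G(\nn\phi)=\ff2d(2d+k)$, and \eqref{UP} follows on taking $k=\kk$.

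The right side of \eqref{UP} is less than one exactly when $\kk>\ff{2d(d+2)}{d-2}$. By Theorem \ref{T2}, \eqref{EC} fails for these $\kk$ and holds for small $\kk$. By Lemma \ref{LN}, the couplings for which it holds form an interval. Its right endpoint is $\kk_c$.
\end{proof}

\begin{proof}[Proof of $(3)$]
Let $\nu_k$ be the image of $G_k$ under $x\mapsto x/\sqrt k$. By \eqref{M2}, along some sequence $k\to\infty$ it converges weakly to a radial $\nu\in\PP$. Since $G(\Delta V)=G(|\nn V|^2)\ge0$, \eqref{DV} gives
\begin{equation}\label{E2}
\iint|x-y|^{-2}\nu_k(\d x)\nu_k(\d y)\le\ff d{2(d-2)} .
\end{equation}
The same bound holds for $\nu$, which is therefore non-atomic. For $\phi\in C_c^\infty$, testing $\gamma(k)$ with $\phi(\cdot/\sqrt k)$ gives
$$\gamma(k)\Var_{\nu_k}(\nn\phi)\le k^{-1}\nu_k(|\nn^2\phi|^2)+I(\nu_k,\nn\phi).$$
The integrand of $I$ is bounded, and continuous off the diagonal. So
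\begin{equation}\label{LIM}
\Big(\inf_{k\ge0}\gamma(k)\Big)\Var_\nu(\nn\phi)\le I(\nu,\nn\phi).
\end{equation}

For a test vector field $\psi$, \eqref{G} gives $\nu_k(\<\ff x2+\nn g*\nu_k,\psi\>)=k^{-1}\nu_k(\Div\,\psi)$. The bound \eqref{E2} provides uniform integrability, so in the limit $\nn g*\nu=-x/2$ holds $\nu$-a.e.

A smooth radial function $u$ satisfies $\nn^2u(x)T=|x|^{-2}\<\nn u(x),x\>T$ for $T\perp x$. Apply this to $(S_\vv g)*\nu$ and let $\vv\downarrow0$. We find that for $\nu$-a.e.\ $x$,
\begin{equation}\label{TAN}
\int\nn^2g(x-y)T\,\nu(\d y)=-\tfrac12T,\qquad T\perp x .
\end{equation}

Choose a radial $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\nu(\chi^2)>0$. Let
$$\vartheta(x):=x_1/|x|,\qquad T:=\chi\nn\vartheta,\qquad\phi_n:=n^{-1}\chi\sin(n\vartheta).$$
Then $T(x)\perp x$, and $\nn\phi_n=\cos(n\vartheta)T+O(1/n)$ uniformly. By \eqref{E2} we may expand the square in $I$. Then \eqref{TAN} gives
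\begin{align*}
I(\nu,\nn\phi_n)={}&-\tfrac12\nu\big(\cos^2(n\vartheta)|T|^2\big)+O(1/n)\\
&-\iint\cos(n\vartheta(x))\cos(n\vartheta(y))\<\nn^2g(x-y)T(x),T(y)\>\,\nu(\d x)\nu(\d y).
\end{align*}
Under $\nu\otimes\nu$, the pair $(\vartheta(x),\vartheta(y))$ has a density. So by the Riemann--Lebesgue lemma,
$$I(\nu,\nn\phi_n)\to-\tfrac14\nu(|T|^2),\qquad\Var_\nu(\nn\phi_n)\to\tfrac12\nu(|T|^2)>0 .$$
Now \eqref{LIM} gives $\inf_k\gamma(k)\le-\ff12$. As $\al_\kk$ is positive and non-increasing, it tends to zero.
\end{proof}

\end{document}
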